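\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\Prog}{\operatorname{Prog}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\ml}{\operatorname{ML}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\vecb}[1]{\boldsymbol{#1}}

\title{Lonely Runner spectra and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J13; Secondary 11J06, 11H06, 52C07}
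\keywords{Lonely Runner Conjecture, view-obstruction problem, lattice zonotopes}

\begin{document}

\begin{abstract}
The Lonely Runner spectrum $\mathcal S_k(\T^n)$ records the $L^\infty$-distances from the centre of $\T^n=(\R/\Z)^n$ to its proper $k$-dimensional subtori. Giri and Kravitz conjectured that it depends only on the codimension $n-k$, and this was known only for $n-k\leq1$. We prove the conjecture in codimension two. In every codimension we prove it for all large $k$: we have $\mathcal S_k(\T^n)=\mathcal S_{k+1}(\T^{n+1})$ whenever $n-k\leq n/(500\log^2n)$. We also determine the whole spectrum for three runners in closed form, and show that it is exactly the set of accumulation points of the spectrum for four runners.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Lonely Runner spectra and the codimension conjecture}
Let $n$ runners leave a common point of a circular track of length one, with constant non-zero integer speeds $v_1,\ldots,v_n$. Their \emph{maximum loneliness} $\ml(v_1,\ldots,v_n)$ is the largest $\delta$ such that, at some moment, no runner is closer than $\delta$ to the starting point. The Lonely Runner Conjecture of Wills \cite{wills} and Cusick \cite{cusick} asserts that $\ml(v_1,\ldots,v_n)\geq1/(n+1)$. It is known for $n\leq14$; see \cite{allikvere} for the latest cases and \cite{survey} for a survey.

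Kravitz \cite{kravitz} asked which values the maximum loneliness can take, and Giri and Kravitz \cite{gk} showed that this question leads to subtori of all dimensions. Put $\T=\R/\Z$. For a subtorus (a closed connected subgroup) $T\subseteq\T^n$, let $D(T)$ be its $L^\infty$-distance from $(1/2,\ldots,1/2)$, and call $T$ \emph{proper} if $D(T)<1/2$. The \emph{Lonely Runner spectra} are the sets
\[
 \cS_k(\T^n)=\{D(T):T\subseteq\T^n\text{ is a proper subtorus of dimension }k\}.
\]
Thus $\cS_1(\T^n)$ consists of the numbers $\frac12-\ml(v_1,\ldots,v_n)$. Writing $\acc(S)$ for the set of accumulation points of $S$, we have by \cite[Theorem 1.4]{gk} that
\begin{equation}
\label{eq:gk}
 \cS_1(\T^{n-1})\subseteq\acc(\cS_1(\T^n)),\qquad
 \acc(\cS_k(\T^n))\subseteq\cS_{k+1}(\T^n)\qquad(1\leq k<n).
\end{equation}
Giri and Kravitz posed the following problem, and expected it to have a positive answer.

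\begin{conjecture}[{\cite[Problem 1.6]{gk}, \cite[Conjecture 1.1]{tt}}]
\label{conj}
For $1\leq k\leq n$, we have $\cS_k(\T^n)=\cS_{k+1}(\T^{n+1})$.
\end{conjecture}

By \eqref{eq:gk}, the case $k=1$ would give their \emph{accumulation conjecture} $\acc(\cS_1(\T^n))=\cS_1(\T^{n-1})$ \cite[Conjecture 1.5]{gk}. Since $D(T\times\T)=D(T)$, the left-hand side in Conjecture \ref{conj} is always contained in the right-hand side. Equality is trivial in codimension zero. In codimension one it follows from
\begin{equation}
\label{eq:codimone}
 \cS_{n-1}(\T^n)=\{0\}\cup\{1/(2\ell):\ell\geq3\text{ odd}\}\qquad(n\geq2);
\end{equation}
see \cite{gk,tt}. To our knowledge no case with $n-k\geq2$ has been published, and the accumulation conjecture was known only for $n\leq3$.

Beyond \eqref{eq:codimone}, explicit information has been confined to segments of the spectra. Kravitz \cite{kravitz} determined $\cS_1(\T^3)$ above $1/6$, and the largest values for more runners are studied in \cite{fansun,jk,cordella,ygkb}. Jain and Kravitz \cite{jk} proved that the values arising inside a fixed two-dimensional subtorus are, with finitely many exceptions, shifted reciprocals of finitely many progressions $\Prog(\alpha,\beta)=\{\alpha s+\beta:s\in\Z_{\geq0}\}$. They used this to find $\cS_1(\T^3)$ above $1/10$ up to a finite set, and they raised the prospect of describing all of $\cS_1(\T^3)$ up to an exceptional set of order type at most $\omega$. Trakulthongchai \cite{tt} extended their structure theorem to every $k$, and suggested approaching Conjecture \ref{conj} by comparing the resulting progressions. That paper is our starting point, although our method is different.

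\subsection{The main theorems}
Our first result says that in each codimension the spectra stop growing, and that they do so when the dimension is only slightly more than linear in the codimension. Logarithms are natural unless a base is shown.

\begin{theorem}
\label{thm:stable}
Let $1\leq k<n$ and put $c=n-k$. If $k\geq2c^2$, or if $c\leq n/(500\log^2n)$, then
\[
 \cS_k(\T^n)=\cS_{k+1}(\T^{n+1}).
\]
\end{theorem}

In codimension two we need no hypothesis on $k$, and we can write down the whole spectrum.

\begin{theorem}
\label{thm:two}
For every $n\geq3$, we have
\[
 \cS_{n-2}(\T^n)=\cS_1(\T^3)=\{0\}\cup\left\{\frac{p}{2(\ell p-2at)}\right\},
\]
where $\ell,a,t,p$ range over the positive integers with $\ell$ odd, $\ell>a+t$ and $p\geq\max(a,2t)$.
\end{theorem}

This answers Kravitz's question completely for three runners. Since
\[
 \frac{p}{2(\ell p-2at)}=\frac1{2\ell}+\frac{at}{\ell(\ell p-2at)},
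\]
each triple $(\ell,a,t)$ contributes one progression of the kind found in \cite{jk,tt}, and there is no exceptional set. The triple $(3,1,1)$ gives the maximum loneliness values $s/(3s+1)$ of \cite{kravitz}. The strict inequality $\ell>a+t$ is needed. At $(\ell,a,t,p)=(7,4,3,7)$ the formula would give $7/50$, which is the example in \cite{gk} of a value attained by a one-dimensional subgroup of $\T^3$ but by no one-dimensional subtorus.

We record three consequences. The case $k=1$ of the first is the accumulation conjecture for four runners. Here $\acc^j$ is the $j$th iterate of $\acc$.

\begin{corollary}
\label{cor:acc}
For all $k\geq1$ and $n\geq3$, we have
\[
 \acc(\cS_k(\T^{k+3}))=\cS_1(\T^3)\qquad\text{and}\qquad\acc^{n-3}(\cS_1(\T^n))=\cS_1(\T^3).
\]
\end{corollary}

Indeed, both left-hand sides contain $\cS_1(\T^3)$, by the first inclusion in \eqref{eq:gk} and the inclusion $\cS_1(\T^4)\subseteq\cS_k(\T^{k+3})$. By the second inclusion in \eqref{eq:gk}, both lie in a spectrum of codimension two.

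\begin{corollary}
\label{cor:stable}
For every $c\geq2$ there is $m=O(c\log^2c)$ such that
\[
 \bigcup_{k\geq1}\cS_k(\T^{k+c})=\cS_{m-c}(\T^m)\subseteq\cS_1(\T^m).
\]
\end{corollary}

The equality follows from Theorem \ref{thm:stable}, and the inclusion from the containments $\cS_k(\T^m)\subseteq\cS_{k-1}(\T^m)$ noted in \cite{gk}. By Kronecker's theorem, this has a meaning for runners. If any number of non-zero \emph{real} speeds satisfy exactly $c\geq2$ independent rational relations, then their maximum loneliness (now a supremum) equals that of some $O(c\log^2c)$ integer speeds. When $c=2$, three integer speeds are enough.

Finally, we can remove the finite uncertainty from \cite[Theorem 1.4]{jk}.

\begin{corollary}
\label{cor:jk}
We have
\[
 \cS_1(\T^3)\cap\left(\frac1{10},\frac16\right]=\left(\frac1{10}+\frac{4}{5\Prog(5,12)}\right)\cup\left(\frac1{10}+\frac{3}{5\Prog(5,9)}\right).
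\]
\end{corollary}

We do not prove Conjecture \ref{conj} in full. We make no claim about it when $n-k\geq3$ and $k$ is below the ranges of Theorem \ref{thm:stable}, nor about the accumulation conjecture for $n\geq5$.

\subsection{Shortening lists of integer vectors}
The obstacle in Conjecture \ref{conj} is connectedness. Giri and Kravitz \cite[Lemma 3.2]{gk} observed that a subtorus of large dimension has a point nearest to the centre at which many coordinates agree up to sign. Imposing one such equality removes a coordinate and preserves $D$. However, the resulting subgroup may be disconnected, and they give an example in which this happens for every available choice.

We use a more flexible operation. A subtorus of codimension $c$ is described by a list of vectors in $\Z^c$, and imposing an equality amounts to replacing two of these vectors by their sum. Instead, we replace many vectors by two \emph{fractional} combinations of them. The following theorem provides a set of vectors on which this can be done without losing connectedness. Write $[N]=\{1,\ldots,N\}$. Given $\vecb u_1,\ldots,\vecb u_N$ and $A\subseteq[N]$, let $\Lambda(A)$ be the group and $F(A)$ the real vector space generated by the $\vecb u_i$ with $i\in A$.

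\begin{theorem}
\label{thm:vectors}
Let $c,N\geq2$ satisfy $N>\min(2c^2,\,450c\log^2N)$, and let $\vecb u_1,\ldots,\vecb u_N\in\Z^c\setminus\{\vecb0\}$. There are disjoint sets $K,P\subseteq[N]$ such that
\begin{equation}
\label{eq:goal}
 |P|\geq3,\qquad F(P)\subseteq F(K),\qquad \Lambda(P)\subseteq\Lambda(K)+\sum_{i\in P}[0,1]\vecb u_i.
\end{equation}
\end{theorem}

There is no hypothesis on the sizes of the vectors. In particular, it can happen that no $\vecb u_i$ lies in the group generated by the others, however large $N$ is.

\subsection{Preliminaries}
Section \ref{sec:stable} proves Theorem \ref{thm:vectors} and deduces Theorem \ref{thm:stable}. Section \ref{sec:two} proves Theorem \ref{thm:two} and Corollary \ref{cor:jk}; from Section \ref{sec:stable} it needs only Lemma \ref{lem:dictionary} and the notation introduced with it.

Vectors are set in bold italic and matrices in bold upright type. The quotient map $\R^n\to\T^n$ is $\pi$, and $F^*$ is the space of linear forms on a vector space $F$. We use two classical results.

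\begin{theorem}[Edmonds \cite{edmonds}]
\label{thm:edmonds}
Let $j\geq1$ be an integer. If $|A\setminus A'|\geq j(\dim F(A)-\dim F(A'))$ for every $A'\subseteq A$, then $A$ has $j$ disjoint subsets, each indexing a basis of $F(A)$.
\end{theorem}

\begin{theorem}[H\aa stad \cite{hastad}]
\label{thm:hastad}
Let $\Lambda$ be a lattice of full rank in an $s$-dimensional Euclidean space $F$, where $s\geq1$, and let $\vecb y\in F$. There is a non-zero $\phi\in F^*$ with $\phi(\Lambda)\subseteq\Z$ and
\[
 \frac{\dist(\phi(\vecb y),\Z)}{\|\phi\|}\geq\frac{\dist(\vecb y,\Lambda)}{6s^2+1}.
\]
\end{theorem}

\section{Stabilization of the spectra}
\label{sec:stable}

\subsection{Proof sketch of Theorem \ref{thm:vectors}}
We want a set $K$ whose lattice is fine compared with the vectors of a disjoint set $P$. When $N>2c^2$, there are enough linear dependencies to choose $K$ one vector at a time, spending a fresh dependency on each.

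In the nearly linear range we argue by duality. By Theorem \ref{thm:hastad}, the obstruction to \eqref{eq:goal} is essentially a linear form that is integral on $K$ and small on $P$, but not integral on $P$. We choose the sets at random inside a suitable $S\subseteq[N]$. To find $S$, we delete vectors for as long as one of them is likely to witness an obstruction to a sparse random sample. A Gaussian sum over the relevant linear forms shows that only $O(c\log^2N)$ deletions can occur. Each surviving vector is then dealt with by one sparse sample with probability at least $1/2$, and so $O(\log N)$ samples deal with all of them.

\subsection{Reducing to integer vectors}
We use the zonotope formulation of Henze and Malikiosis \cite{hm}; see also \cite{bcs}, where merging two generators is called the diagonal operation. For a matrix $\mat U=(\vecb u_1|\cdots|\vecb u_n)\in\Z^{c\times n}$ of rank $c$, put
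\[
 Z(\mat U)=\sum_{i=1}^n[-1,1]\vecb u_i,\qquad\Lambda(\mat U)=\sum_{i=1}^n\Z\vecb u_i,\qquad\vecb\sigma(\mat U)=\sum_{i=1}^n\vecb u_i.
\]
Let $\rho(\mat U)$ be the least $\rho\geq0$ for which $\rho Z(\mat U)$ meets $\vecb\sigma(\mat U)+2\Lambda(\mat U)$. It is unchanged by negating a column, and by inserting or deleting a zero column.

\begin{lemma}
\label{lem:dictionary}
Let $1\leq k<n$ and $c=n-k$. Then
\[
 \cS_k(\T^n)=\{\rho(\mat U)/2:\mat U\in\Z^{c\times n}\text{ has rank }c\text{ and }\rho(\mat U)<1\},
\]
and every element arises from a matrix with $\Lambda(\mat U)=\Z^c$.
\end{lemma}
\begin{proof}
For such a matrix, $T=\pi(\ker\mat U)$ is a subtorus of dimension $k$. Conversely, a subtorus of dimension $k$ is $\pi(V)$ for a rational subspace $V$. Identifying $\Z^n/(V\cap\Z^n)$ with $\Z^c$ gives a matrix $\mat U$ with $\ker\mat U=V$ and $\Lambda(\mat U)=\Z^c$.

We have $\pi(\vecb x)\in T$ if and only if $\mat U\vecb x\in\Lambda(\mat U)$. Writing $x_i=(1-\xi_i)/2$, this becomes $\mat U\vecb\xi\in\vecb\sigma(\mat U)+2\Lambda(\mat U)$. Minimizing $\|\vecb\xi\|_\infty$ gives $D(T)=\rho(\mat U)/2$.
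\end{proof}

\begin{lemma}
\label{lem:reduce}
Let $1\leq k<n$ and $c=n-k$. Suppose that every list of $k+1$ non-zero vectors in $\Z^c$ admits disjoint sets $K,P$ satisfying \eqref{eq:goal}. Then $\cS_{k+1}(\T^{n+1})\subseteq\cS_k(\T^n)$.
\end{lemma}
\begin{proof}
Let $\mat U\in\Z^{c\times(n+1)}$ have rank $c$, and put $\rho=\rho(\mat U)$. By Lemma \ref{lem:dictionary}, it suffices to find a matrix of rank $c$ with fewer columns and the same value of $\rho$. So we may assume that no column is zero.

Choose $\vecb z\in\Lambda(\mat U)$ such that the polytope
\[
 \{\vecb\xi\in[-\rho,\rho]^{n+1}:\mat U\vecb\xi=\vecb\sigma(\mat U)+2\vecb z\}
\]
is non-empty, and let $\vecb\xi$ be one of its vertices. The columns $\vecb u_i$ with $|\xi_i|<\rho$ are linearly independent, so there is a set $I$ of $k+1$ indices with $|\xi_i|=\rho$. After negating some columns and adjusting $\vecb z$, we have $\xi_i=\rho$ for all $i\in I$.

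Take $K,P\subseteq I$ as in \eqref{eq:goal}. Then there is $\vecb w=\sum_{i\in P}\tau_i\vecb u_i$, with all $\tau_i\in[0,1]$, such that $\vecb z-\vecb w$ is an integer combination of the columns outside $P$. In particular, both $\vecb w$ and $\vecb w'=\sum_{i\in P}(1-\tau_i)\vecb u_i$ lie in $\Lambda(\mat U)$. Form $\mat U'$ by replacing the columns in $P$ with the two columns $\vecb w,\vecb w'$. It has fewer columns than $\mat U$, it has rank $c$ because $F(P)\subseteq F(K)$, and $\vecb\sigma(\mat U')=\vecb\sigma(\mat U)$.

Since $Z(\mat U')\subseteq Z(\mat U)$ and $\Lambda(\mat U')\subseteq\Lambda(\mat U)$, we have $\rho(\mat U')\geq\rho$. On the other hand, $\vecb z\in\Lambda(\mat U')$ and
\[
 \vecb\sigma(\mat U')+2\vecb z=\rho\vecb w+\rho\vecb w'+\sum_{i\notin P}\xi_i\vecb u_i\in\rho Z(\mat U').
\]
Hence $\rho(\mat U')=\rho$.
\end{proof}

\subsection{Treating the quadratic range}
For the rest of this section, $c\geq2$ and $\vecb u_1,\ldots,\vecb u_N$ are non-zero vectors in $\Z^c$. The rounding in the next proof is a variant of Babai's nearest plane procedure \cite{babai}.

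\begin{lemma}
\label{lem:quadratic}
If $N>2c^2$, then there are disjoint sets $K,P$ satisfying \eqref{eq:goal}.
\end{lemma}
\begin{proof}
Choose $A\subseteq[N]$ to maximize $|A|-2c\dim F(A)$, and put $F=F(A)$ and $s=\dim F$. The maximum is positive, so $s\geq1$ and $|A|>2cs$. By maximality and Theorem \ref{thm:edmonds}, $A$ contains disjoint sets $B_1,\ldots,B_{2s}$, each indexing a basis of $F$.

We construct subspaces $0=E_0\subset E_1\subset\cdots\subset E_s=F$ with $\dim E_j=j$. Given $E_{j-1}$, let $C_j$ be the set of $i\in B_{2j-1}\cup B_{2j}$ with $\vecb u_i\notin E_{j-1}$. Then $|C_j|\geq2\dim(F/E_{j-1})$, so these vectors are linearly dependent modulo $E_{j-1}$. Fix a dependency, and let $i_j$ index a coefficient of largest absolute value. Dividing by this coefficient gives
\[
 \vecb u_{i_j}\equiv\vecb y_j\pmod{E_{j-1}},\qquad\text{where }\vecb y_j\in\sum_{i\in C_j\setminus\{i_j\}}[-1,1]\vecb u_i.
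\]
Put $E_j=E_{j-1}+\R\vecb u_{i_j}$. Finally let $K=\{i_1,\ldots,i_s\}$ and $P=A\setminus K$. Then $F(K)=F$ and $|P|>(2c-1)s\geq3$.

Any vector of $E_j$ can be moved into $E_{j-1}$ by subtracting an integer multiple of $\vecb u_{i_j}$ and an element of $[-\frac12,\frac12]\vecb y_j$. Do this for $j=s,\ldots,1$. Since the sets $C_j\setminus\{i_j\}$ are disjoint subsets of $P$, we obtain
\[
 F=\Lambda(K)+\sum_{i\in P}[-\tfrac12,\tfrac12]\vecb u_i.
\]
Translating by $\frac12\sum_{i\in P}\vecb u_i\in F$ gives \eqref{eq:goal}.
\end{proof}

\subsection{Sampling a dense set}
Until the end of the proof of Theorem \ref{thm:vectors}, assume that $N\geq2$ and $N>450c\log^2N$. In particular, $N>200c$. Put
\[
 q=\lceil2\log_2N\rceil\leq4\log N,\qquad\varepsilon=\frac1{3q},\qquad\Delta=\frac{10\log N}{\varepsilon},\qquad W=7c^2.
\]
We say that a linear form $\phi$ is \emph{integral on $K$} if $\phi(\vecb u_i)\in\Z$ for all $i\in K$.

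\begin{definition}
Let $S\subseteq[N]$.
\begin{enumerate}
\item The set $S$ is \emph{dense} if, for every subspace $F'\subseteq F(S)$ of codimension $j$ in $F(S)$, at least $j\Delta$ indices $i\in S$ have $\vecb u_i\notin F'$.
\item For $0<\eta\leq1/2$, an \emph{$\eta$-sample} of $S$ is a random pair $(K,R)$ of disjoint subsets of $S$, where each index independently goes into $K$ with probability $\eta$, into $R$ with probability $\eta$, and otherwise into neither.
\item A pair $(K,R)$ of subsets of $S$ is \emph{separating} for $S$ if every non-zero $\phi\in F(S)^*$ that is integral on $K$ has $|\phi(\vecb u_i)|\geq1$ for some $i\in R$.
\end{enumerate}
\end{definition}

A separating pair satisfies
\begin{equation}
\label{eq:span}
 F(K)=F(R)=F(S).
\end{equation}
Otherwise, a small multiple of a non-zero form vanishing on $F(K)$, or a suitable integer multiple of a non-zero rational form vanishing on $F(R)$, would violate the definition.

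The counting in the next lemma is Karger's random contraction argument; see \cite{ks,karger}.

\begin{lemma}
\label{lem:separating}
Let $S$ be non-empty and dense, and let $\varepsilon\leq\eta\leq1/2$. An $\eta$-sample of $S$ is separating with probability at least $1-N^{-2}$.
\end{lemma}
\begin{proof}
Put $F=F(S)$ and $s=\dim F$. The \emph{pattern} of a non-zero $\phi\in F^*$ is the pair
\[
 X=\{i\in S:|\phi(\vecb u_i)|\geq1\},\qquad Y=\{i\in S:0<|\phi(\vecb u_i)|<1\},
\]
and its \emph{weight} is $\omega=|X\cup Y|$. Density gives $\omega\geq\Delta$. If $\phi$ shows that the sample $(K,R)$ is not separating, then $R\cap X=K\cap Y=\emptyset$. For a given pattern, this has probability $(1-\eta)^\omega\leq e^{-\varepsilon\omega}$.

We claim that, for each integer $\alpha\geq1$, at most $(7N^2)^\alpha$ patterns have weight at most $\alpha\Delta$. The hyperplanes $\phi(\vecb u_i)\in\{0,\pm1\}$ cut any subspace of $F^*$ of dimension at most $\alpha$ into at most
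\[
 \sum_{j=0}^\alpha2^j\binom{3N}{j}\leq(6N+1)^\alpha\leq(7N)^\alpha
\]
relatively open faces. Such a subspace therefore yields at most $(7N)^\alpha$ patterns, which proves the claim if $s\leq\alpha$.

If $s>\alpha$, choose indices of $S$ one at a time, each uniformly among those whose vector is outside the span of the vectors already chosen. Stop when this span has codimension $\alpha$ in $F$. When the codimension is $j$, there are at least $j\Delta$ candidates. So, for a fixed pattern $(X,Y)$ of weight at most $\alpha\Delta$, all the choices avoid $X\cup Y$ with probability at least
\[
 \prod_{j=\alpha+1}^s\left(1-\frac\alpha j\right)=\binom s\alpha^{-1}\geq N^{-\alpha}.
\]
In that event the pattern comes from the annihilator of the final span, which has dimension $\alpha$. At most $(7N)^\alpha$ of these events can therefore occur together, and the claim follows by taking expectations.

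A pattern with $\lceil\omega/\Delta\rceil=\alpha$ has $\omega\geq\alpha\Delta/2$. Hence the sample fails to be separating with probability at most
\[
 \sum_{\alpha\geq1}\left(7N^2e^{-\varepsilon\Delta/2}\right)^\alpha=\sum_{\alpha\geq1}(7N^{-3})^\alpha\leq N^{-2}.\qedhere
\]
\end{proof}

\subsection{Deleting weak indices}
For $R\subseteq[N]$, write $|\phi|_R=(\sum_{i\in R}\phi(\vecb u_i)^2)^{1/2}$.

\begin{definition}
A pair $(K,R)$ \emph{controls} $\vecb y\in\R^c$ if $\phi(\vecb y)\in\Z$ for every linear form $\phi$ on $\R^c$ that is integral on $K$ and has $|\phi|_R\leq W$. An index $i\in S$ is \emph{weak} in $S$ if an $\varepsilon$-sample of $S\setminus\{i\}$ controls $\vecb u_i$ with probability less than $1/2$.
\end{definition}

The vectors controlled by $(K,R)$ form a group, which can only grow when $K$ or $R$ grows. The next lemma is the main step. Deleting elements until the remainder is robust under sampling is familiar from graph sparsification \cite{bk}, and Gaussian sums over lattices are a standard tool going back to \cite{banaszczyk}.

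\begin{lemma}
\label{lem:peel}
There is a non-empty dense set $S\subseteq[N]$ with no weak index.
\end{lemma}
\begin{proof}
Start with $S=[N]$ and repeat the following step while $S$ is non-empty. If $S$ is not dense, choose a subspace $F'$ that shows this, and delete all $i$ with $\vecb u_i\notin F'$. If $S$ is dense and has a weak index, delete one such index. If the lemma is false, this process deletes everything.

A step of the first kind deletes fewer than $\Delta$ indices for each dimension lost by $F(S)$, so these steps delete at most $c\Delta$ indices in total. Let $i_1,\ldots,i_m$ be the indices deleted by steps of the second kind, in order, and let $S_t$ be the set from which $i_t$ is deleted. Then
\begin{equation}
\label{eq:count}
 N\leq c\Delta+m.
\end{equation}
Put $S_{m+1}=\emptyset$ and $F_t=F(S_t)$. None of these objects is random.

Now take an $\varepsilon$-sample $(K,R)$ of $[N]$, and put $K_t=K\cap S_t$ and $R_t=R\cap S_t$. Call $t\leq m$ \emph{active} if $i_t\in K$ and the pair $(K_t\setminus\{i_t\},R_t\setminus\{i_t\})$ does not control $\vecb u_{i_t}$. These two conditions are independent, and $i_t$ is weak in $S_t$. So the number $H$ of active $t$ satisfies
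\begin{equation}
\label{eq:lower}
 \mathbb E H\geq\varepsilon m/2.
\end{equation}

By Lemma \ref{lem:separating}, with probability at least $1-1/N$, the pair $(K_t,R_t)$ is separating for $S_t$ for every $t\leq m$. We bound $H$ on this event. By \eqref{eq:span}, $|\cdot|_{R_t}$ is a Euclidean norm on $F_t^*$, and
\[
 \Gamma_t=\{\phi\in F_t^*:\phi\text{ is integral on }K_t\}
\]
is a lattice whose points are at distance at least $1$ from each other. Define
\[
 \Theta_t=\sum_{\phi\in\Gamma_t}\exp\left(-|\phi|_{R_t}^2/W^2\right).
\]
Then $\Theta_t\geq1$ and $\Theta_{m+1}=1$. We compare consecutive sums in two ways.

First, put $d=\dim F_t-\dim F_{t+1}$. We claim that
\begin{equation}
\label{eq:growth}
 \Theta_t\leq(18cW)^d\,\Theta_{t+1}.
\end{equation}
Restriction maps $\Gamma_t$ into $\Gamma_{t+1}$. Fix $\psi\in\Gamma_{t+1}$. Its extensions to $F_t$ form an affine space of dimension $d$; let $\phi_0$ be the extension of least norm. Since $R_{t+1}\subseteq R_t$, every extension $\phi$ satisfies
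\[
 |\phi|_{R_t}^2=|\phi_0|_{R_t}^2+|\phi-\phi_0|_{R_t}^2\geq|\psi|_{R_{t+1}}^2+|\phi-\phi_0|_{R_t}^2.
\]
If $d=0$, there is only one extension, and \eqref{eq:growth} follows. If $d\geq1$, comparing volumes of balls shows that at most $(2x+1)^d$ extensions in $\Gamma_t$ lie within distance $x$ of $\phi_0$. The sum of $\exp(-|\phi-\phi_0|_{R_t}^2/W^2)$ over the extensions in $\Gamma_t$ is therefore at most
\[
 \sum_{j\geq0}\bigl(3(j+1)W\bigr)^de^{-j^2}\leq(3W)^d\,d!\sum_{j\geq0}e^{j+1-j^2}\leq6\,d!\,(3W)^d\leq(18cW)^d.
\]
Summing over $\psi$ proves \eqref{eq:growth}.

Second, suppose that $t$ is active and $F_t=F_{t+1}$. We claim that
\begin{equation}
\label{eq:drop}
 \Theta_t\leq(1+e^{-1})^{-1}\,\Theta_{t+1}.
\end{equation}
Since $t$ is active, there is $\psi\in F_t^*$ that is integral on $K_t\setminus\{i_t\}$ and has $|\psi|_{R_t}\leq W$ and $\psi(\vecb u_{i_t})\notin\Z$. Thus $\Gamma_t$ and $\psi+\Gamma_t$ are disjoint subsets of $\Gamma_{t+1}$. Pairing $\phi$ with $-\phi$, and using the parallelogram law and the inequality of arithmetic and geometric means, we get
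\[
 \sum_{\phi\in\Gamma_t}\exp\left(-|\psi+\phi|_{R_t}^2/W^2\right)\geq\exp\left(-|\psi|_{R_t}^2/W^2\right)\Theta_t\geq e^{-1}\Theta_t.
\]
As $|\cdot|_{R_{t+1}}\leq|\cdot|_{R_t}$, this gives \eqref{eq:drop}.

There are at most $c$ values of $t$ with $F_t\neq F_{t+1}$. Combining \eqref{eq:growth} and \eqref{eq:drop} over all $t$ gives
\[
 1\leq\Theta_1\leq(18cW)^c(1+e^{-1})^{-(H-c)}.
\]
We have $18cW=126c^3\leq N^3$ and $\log(1+e^{-1})>1/4$, so $H\leq c+12c\log N$ on our event. Its complement has probability at most $1/N$, and always $H\leq N$. Hence
\[
 \mathbb EH\leq c+12c\log N+1\leq13c\log N.
\]
Together with \eqref{eq:count} and \eqref{eq:lower}, this yields
\[
 N\leq\frac{36c\log N}{\varepsilon}=108cq\log N\leq432c\log^2N,
\]
contrary to our assumption.
\end{proof}

\subsection{Completing the proofs}
\begin{proof}[Proof of Theorem \ref{thm:vectors}]
By Lemma \ref{lem:quadratic}, we may assume that $N>450c\log^2N$. Take $S$ from Lemma \ref{lem:peel}, and put $F=F(S)$. Place each index of $S$ independently and uniformly in one of $3q$ classes $K^j,R^j,B^j$, where $1\leq j\leq q$. Let $K$, $R$ and $B$ be the respective unions over $j$.

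Fix $i\in S$. Each $(K^j,R^j)$ is an $\varepsilon$-sample of $S$, so it controls $\vecb u_i$ with probability at least $1/2$. We claim that all $q$ samples fail to control $\vecb u_i$ with probability at most $2^{-q}$. This is an instance of negative dependence \cite{dr}, and can be checked directly. Pass from our $q$ samples to $q$ independent samples one index $h$ at a time, conditioning on the placement of all other indices. If some sample controls $\vecb u_i$ without $h$, the probability that all fail is zero both before and after the change. Otherwise, let $\delta_j$ be the probability that the placement of $h$ makes sample $j$ succeed. The probability that all fail changes from $1-\sum_j\delta_j$ to $\prod_j(1-\delta_j)$, so it does not decrease. This proves the claim.

It follows that $(K,R)$ controls every $\vecb u_i$ with $i\in S$, except with probability at most $N2^{-q}\leq1/N$. Both $(K,R)$ and $(K,B)$ are $\frac13$-samples of $S$. So Lemma \ref{lem:separating} and \eqref{eq:span} give $F(K)=F(R)=F(B)=F$, except with probability at most $2/N^2$. Finally, $|S|\geq\Delta>100$, so $|R\cup B|\leq2$ with probability less than $1/2$. Fix an outcome that avoids these three exceptions, and put $P=R\cup B$. Only the last condition of \eqref{eq:goal} remains to be proved.

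Since $F(B)=F$, we can choose $\tau_i\in[0,1]$ for $i\in B$ such that
\[
 \vecb w_0=\frac12\sum_{i\in R}\vecb u_i+\sum_{i\in B}\tau_i\vecb u_i\in\Lambda(B).
\]
Let $\vecb z\in\Lambda(P)$. Then $\vecb y=\vecb z-\vecb w_0$ lies in $\Lambda(P)$, so it is controlled by $(K,R)$. Give $F$ the Euclidean norm
\[
 \|\vecb x\|=\min\Bigl\{\|\vecb\xi\|_2:\vecb\xi\in\R^R,\ \sum_{i\in R}\xi_i\vecb u_i=\vecb x\Bigr\},
\]
whose dual norm is $|\cdot|_R$. If $\dist(\vecb y,\Lambda(K))>1/2$, then Theorem \ref{thm:hastad} gives a form $\phi$, integral on $K$, with $\phi(\vecb y)\notin\Z$ and $|\phi|_R\leq6c^2+1\leq W$. Extending $\phi$ to $\R^c$ contradicts the fact that $\vecb y$ is controlled. Hence there are $\xi_i\in[-\frac12,\frac12]$ with $\vecb y\in\Lambda(K)+\sum_{i\in R}\xi_i\vecb u_i$, and so
\[
 \vecb z\in\Lambda(K)+\sum_{i\in R}\left(\tfrac12+\xi_i\right)\vecb u_i+\sum_{i\in B}\tau_i\vecb u_i\subseteq\Lambda(K)+\sum_{i\in P}[0,1]\vecb u_i.\qedhere
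\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By \eqref{eq:codimone}, we may assume that $c\geq2$. Put $N=k+1$, so $2\leq N\leq n$. If $k\geq2c^2$, then $N>2c^2$. If $c\leq n/(500\log^2n)$, then
\[
 N>n-c>0.9n\geq450c\log^2N.
\]
In both cases Theorem \ref{thm:vectors} and Lemma \ref{lem:reduce} give $\cS_{k+1}(\T^{n+1})\subseteq\cS_k(\T^n)$. The reverse inclusion always holds.
\end{proof}

\section{Codimension-two spectra}
\label{sec:two}
In codimension two, $Z(\mat U)$ is a polygon. We first shrink it to a parallelogram, which we put in a normal form. We then widen the parallelogram to a hexagon whose generators span $\Z^2$, and use parity to show that the widening does not change $\rho$.

For $\mat U\in\Z^{2\times n}$ of rank $2$, let $\bar\rho(\mat U)$ be the least $\rho\geq0$ for which $\rho Z(\mat U)$ meets $\vecb\sigma(\mat U)+2\Z^2$. We call the points of this intersection the \emph{minimizers}. If $\Lambda(\mat U)=\Z^2$, then $\bar\rho(\mat U)=\rho(\mat U)$.

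To a quadruple $(p,r,a,b)\in\Z^4$ we attach
\[
 \vecb e=(a,-p),\quad\vecb v=(b,r),\quad M=pb+ra,\quad\phi(X,Y)=pX+aY,\quad\psi(X,Y)=rX-bY.
\]
We have $\phi(\vecb v)=\psi(\vecb e)=M$ and $\phi(\vecb e)=\psi(\vecb v)=0$. So if $p,M>0$, the parallelogram $\Pi=Z(\vecb e|\vecb v)$ satisfies
\begin{equation}
\label{eq:par}
 \frac pM\,\Pi=\{\vecb y\in\R^2:|\phi(\vecb y)|\leq p,\ |\psi(\vecb y)|\leq p\}.
\end{equation}

\begin{definition}
The quadruple $(p,r,a,b)$ is \emph{admissible} if
\[
 0\leq r<p,\qquad1\leq a\leq p,\qquad r+2b>p,\qquad p-r\text{ is even},\qquad a+b\text{ is odd}.
\]
Its \emph{value} is $p/M$.
\end{definition}

An admissible quadruple has $b\geq2$, so its value is at most $1/2$. Under the substitution $r=p-2t$ and $b=\ell-a$, admissibility becomes the set of conditions in Theorem \ref{thm:two}, and $M=\ell p-2at$. Thus the non-zero numbers in that theorem are the halves of the values of admissible quadruples.

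\begin{lemma}
\label{lem:normal}
Let $\mat U\in\Z^{2\times n}$ have rank $2$. Suppose that $\rho=\bar\rho(\mat U)$ is positive and that $1/\rho$ is not an odd integer. Then at least one of the following holds:
\begin{enumerate}
\item $\rho$ is the value of an admissible quadruple with $\gcd(a,p)=1$;
\item $Z(\mat U)$ is a parallelogram, and there are at least four minimizers.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Z=Z(\mat U)$ and $L=\vecb\sigma(\mat U)+2\Z^2$. No point of $L$ is interior to $\rho Z$. Let $\vecb x$ be a minimizer, so that $\vecb x/\rho$ lies on an edge of $Z$. The vertices of $Z$ are signed sums of the columns of $\mat U$, and so they lie in $L$. The points of $L$ on our edge therefore cut it into segments $[\vecb v-\vecb e,\vecb v+\vecb e]$, with $\vecb v\in\Z^2$ and $\vecb e\in\Z^2$ primitive. Choose the segment containing $\vecb x/\rho$, and choose the sign of $\vecb e$ so that
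\begin{equation}
\label{eq:x}
 \vecb x=\rho\vecb v+\eta\vecb e,\qquad0\leq\eta\leq\rho.
\end{equation}
The vectors $\vecb e,\vecb v$ are linearly independent, and $\Pi=Z(\vecb e|\vecb v)\subseteq Z$ by symmetry and convexity.

The vector $\vecb x$ is primitive. Indeed, it is not in $2\Z^2$ because $\rho>0$, and dividing it by an odd common factor of its coordinates gives another point of $L$. So we may choose a basis of $\Z^2$ in which $\vecb x=(1,0)$. Write $\vecb e=(a,-p)$ and $\vecb v=(b,r)$. By \eqref{eq:x} we have $\rho r=\eta p$, so linear independence gives $p\neq0$. After a reflection and a shear, both fixing $\vecb x$, we have $1\leq a\leq p$. Now \eqref{eq:x} gives $0\leq r\leq p$ and $\rho=p/M$. Since $\vecb v+\vecb e\equiv\vecb x\pmod2$, the number $a+b$ is odd and $p-r$ is even. Also $\gcd(a,p)=1$.

If $r=p$, then $1/\rho=a+b$ is odd, which is excluded. If $a=p$, then $p=1$, and parity forces $r=p$. Hence $r<p$ and $a<p$.

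Consider $\vecb y=(-1,2)\in L$. It is not interior to $\rho\Pi$, and $|\phi(\vecb y)|=|2a-p|<p$. So \eqref{eq:par} gives $|r+2b|=|\psi(\vecb y)|\geq p$. From $M>0$ we get $b>-r$, so $r+2b>-p$, and therefore $r+2b\geq p$. If the inequality is strict, then (1) holds.

If $r+2b=p$, then $\pm\vecb x$ and $\pm\vecb y$ are minimizers, and they lie in the relative interiors of the four sides of $\rho\Pi$. Each is a boundary point of $\rho Z\supseteq\rho\Pi$, and a line supporting $\rho Z$ there must contain the corresponding side. Hence $Z=\Pi$, and (2) holds.
\end{proof}

\begin{lemma}
\label{lem:unique}
For an admissible quadruple, the only points $\vecb y\in(1,0)+2\Z^2$ with $|\phi(\vecb y)|\leq p$ and $|\psi(\vecb y)|\leq p$ are $\pm(1,0)$. Consequently, $\bar\rho(\vecb e|\vecb v)=p/M$ and there are exactly two minimizers.
\end{lemma}
\begin{proof}
Let $\vecb y=(X,Y)$ be such a point. By symmetry we may assume that $Y\geq0$. If $Y=0$, then $X=\pm1$. If $Y\geq2$, then $\phi(\vecb y)\leq p$ forces $X\leq-1$, and so $\psi(\vecb y)\leq-r-2b<-p$, a contradiction. The last sentence follows from \eqref{eq:par}, because $\vecb e+\vecb v\equiv(1,0)\pmod2$, $\phi(1,0)=p$ and $\psi(1,0)=r$.
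\end{proof}

\begin{lemma}
\label{lem:realize}
If $\rho$ is the value of an admissible quadruple, then $\rho/2\in\cS_1(\T^3)$.
\end{lemma}
\begin{proof}
If $1/\rho$ is an odd integer, then $\rho/2\in\cS_1(\T^2)$ by \eqref{eq:codimone}, and we repeat a speed. Otherwise, apply Lemma \ref{lem:normal} to $(\vecb e|\vecb v)$. Lemma \ref{lem:unique} rules out alternative (2), so after changing the quadruple we may assume that $\gcd(a,p)=1$. Then $\phi$ maps $\Z^2$ onto $\Z$, with kernel $\Z\vecb e$.

Put $g=\gcd(b,r)$, and choose $\vecb w_0\in\Z^2$ with $\psi(\vecb w_0)=g$. The vectors $\vecb w_0$ and $\vecb v/g$ form a basis of $\Z^2$, so $\phi(\vecb w_0)$ is coprime to $\phi(\vecb v/g)=M/g$. Every unit modulo $M/g$ lifts to a unit modulo $M$. Since $M\geq2$, there is therefore $\vecb w\in\vecb w_0+\Z\vecb v/g$ with
\[
 \psi(\vecb w)=g,\qquad0<\phi(\vecb w)<M,\qquad\gcd(\phi(\vecb w),M)=1.
\]
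Let $\mat U=(\vecb e\,|\,\vecb w\,|\,\vecb v-\vecb w)$. The group $\Lambda(\mat U)$ contains $\Z\vecb e$ and is mapped onto $\Z$ by $\phi$, so it equals $\Z^2$. Also $\vecb\sigma(\mat U)=\vecb e+\vecb v$ and $Z(\mat U)\supseteq\Pi$, so $\rho(\mat U)\leq p/M$.

Suppose that $\rho(\mat U)<p/M$, and let $\vecb y\in(1,0)+2\Z^2$ be a minimizer. On $Z(\mat U)$ we have $|\phi|\leq M$ and $|\psi|\leq M+2g$. Since $gp\leq bp\leq M$, it follows that
\[
 |\phi(\vecb y)|<p,\qquad|\psi(\vecb y)|<p+\frac{2gp}{M}\leq p+2.
\]
But $\psi(\vecb y)\equiv r\equiv p\pmod2$, so in fact $|\psi(\vecb y)|\leq p$. Lemma \ref{lem:unique} now gives $\vecb y=\pm(1,0)$, which contradicts $|\phi(\vecb y)|<p$. Hence $\rho(\mat U)=\rho$, and we apply Lemma \ref{lem:dictionary}.
\end{proof}

The construction is explicit: up to sign, the three speeds are $g$, $\phi(\vecb w)$ and $M-\phi(\vecb w)$. For example, the quadruple $(5,1,2,3)$ gives $\ml(1,5,12)=\frac12-\frac5{34}=\frac6{17}$.

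\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\mathcal A$ be the last set in the statement. Three equal speeds give $0\in\cS_1(\T^3)$, so Lemma \ref{lem:realize} shows that $\mathcal A\subseteq\cS_1(\T^3)\subseteq\cS_{n-2}(\T^n)$.

Conversely, let $\rho/2$ be a non-zero element of $\cS_{n-2}(\T^n)$. By Lemma \ref{lem:dictionary}, we have $\rho=\bar\rho(\mat U)<1$ for a matrix with $\Lambda(\mat U)=\Z^2$. If $1/\rho$ is an odd integer, then $\rho$ is the value of the admissible quadruple $(2,0,2,1/\rho)$. Otherwise Lemma \ref{lem:normal} applies, and it suffices to show that $Z(\mat U)$ is not a parallelogram.

Suppose that it is. Every non-zero column of $\mat U$ is parallel to an edge, so each column is an integer multiple of one of two primitive vectors. These form a basis of $\Z^2$, because $\Lambda(\mat U)=\Z^2$. In this basis,
\[
 Z(\mat U)=[-h_1,h_1]\times[-h_2,h_2],\qquad\vecb\sigma(\mat U)\equiv(h_1,h_2)\pmod2
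\]
for positive integers $h_1,h_2$. Then $\rho=\max\{1/h_j:h_j\text{ odd}\}$, so $1/\rho$ is an odd integer. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jk}]
For $d>0$, put $\theta=5-1/(2d)$. Then $d\in(1/10,1/6]$ if and only if $0<\theta\leq2$. The right-hand side of the corollary consists of those $d$ for which $\theta\leq2$ and $\theta$ has the form $8/j$ or $6/j$, with $j\in\Z_{>0}$. In the notation of Theorem \ref{thm:two},
\[
 \theta=5-\ell+\frac{2at}{p}.
\]
The triples $(\ell,a,t)=(5,2,2)$ and $(5,3,1)$ give all the required values.

For the other inclusion, suppose that $0<\theta\leq2$, so that $\ell\geq5$. If $\ell=5$, then $at\leq4$ and $\theta$ has the required form. If $\ell\geq7$, then $2at/p\leq\min(a,2t)$ shows that $\min(a,2t)\geq\ell-4$. Together with $a+t<\ell$, this leaves the triples $(7,3,2)$, $(7,4,2)$, $(7,3,3)$ and $(9,5,3)$. The positive values of $\theta$ that they give are
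\[
 2,\quad\tfrac65,\quad1,\quad\tfrac23,\quad\tfrac47,\quad\tfrac25,\quad\tfrac27,\quad\tfrac14,
\]
and each numerator divides $6$ or $8$.
\end{proof}

\end{document}
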